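# Upper Limits on the Stochastic Gravitational-Wave Background of Faint Stellar Sources from the Milky Way Foreground

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on the isotropic gravitational-wave background usually assign the whole measured cross-correlation to the distant Universe. If the sources are faint, numerous and of stellar origin, most of it must instead come from the Milky Way. We derive a lower bound on this Galactic foreground that holds for any distribution of delays between star formation and emission. We also bound from below the response of the standard Hanford–Livingston statistic to it. For this class of sources, the two bounds lower the LIGO–Virgo–KAGRA limit on the isotropic amplitude by a factor of 13 for a flat spectrum and 10 for an $f^{2/3}$ spectrum. With the published limits through O4a and the same priors, we obtain $\Omega_0<2.2\times10^{-10}$ and $\Omega_{2/3}<2.0\times10^{-10}$ at 25 Hz and 95% credibility. The same factors apply to the 2026 update of those limits. The argument does not tighten the limits on primordial backgrounds or on mergers of stellar-mass compact objects.

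---

*Introduction.*— The first Advanced LIGO observing run limited a flat stochastic background to $\Omega_0<1.7\times10^{-7}$ [1]. With data through the first part of the fourth run (O4a), the LIGO–Virgo–KAGRA (LVK) Collaboration reached $\Omega_0\le2.8\times10^{-9}$ and $\Omega_{2/3}\le2.0\times10^{-9}$, using log-uniform priors [2]. The latest analysis extends the data to April 2025 and introduces new frequency cuts. It gains a factor of 1.4 over the earlier data reprocessed with those cuts [3].

These limits treat the detectors as if they were at a random point in the Universe. That is appropriate for primordial signals, and for events too rare to occur in our Galaxy during a run. It is not appropriate for sources that are common in every galaxy, because the local members then outshine all the others.

The importance of the Galaxy is known for particular populations. For white-dwarf binaries in the millihertz band it is discussed in Ref. [4]. The work closest to ours is that of Talukder *et al.* [5], who compared Galactic and extragalactic signals from rotating neutron stars and constrained the Galactic population. De Lillo *et al.* [6] applied the isotropic search to the same population. The effect of anisotropy on the cross-correlation was worked out in Refs. [7, 8]. Energy-budget ceilings on astrophysical backgrounds [9, 10] use the cosmic mass reservoir, but not the local foreground.

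In this Letter we turn Galactic dominance into a limit on the isotropic background that needs no emission model. There are two steps: an inequality between Galactic and extragalactic energy densities, and a bound on how much of the Galactic signal the isotropic search retains.

*Data.*— We analyze no strain data and perform no simulations. The gravitational-wave inputs are the published limits [2, 3] and the detector geometry [11]. The astronomical inputs are as follows.

- The cosmic star formation rate density is [12]
$$\psi=\frac{0.015\,(1+z)^{2.7}}{1+[(1+z)/2.9]^{5.6}}\ M_\odot\,{\rm yr^{-1}\,Mpc^{-3}}.$$
We multiply it by 0.67 to convert to a Kroupa mass function. The total mass formed is then $\rho_f=5.4\times10^8\,M_\odot\,{\rm Mpc^{-3}}$.
- The present Galactic star formation rate is $S_0=1.65\pm0.19\,M_\odot\,{\rm yr^{-1}}$ for the same mass function [13].
- The Sun lies at $R_0=8.2$ kpc in a disk with scale length near 2.6 kpc [14].

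We take $H_0=68\ {\rm km\,s^{-1}\,Mpc^{-1}}$ and $\Omega_M=1-\Omega_\Lambda=0.308$. The critical energy density is $\rho_c=7.8\times10^{-9}\ {\rm erg\,cm^{-3}}$.

*Method.*— Let $\Omega(f)$ be the energy density per logarithmic frequency in units of $\rho_c$. For an isotropic signal, the statistic $\hat C_\alpha$ optimized for spectral index $\alpha$ has mean [15]

$$
\mathcal M_\alpha[\Omega]=\frac{\int W_\alpha\,\gamma^2\,(f/f_{\rm ref})^{-\alpha}\,\Omega(f)\,df}{\int W_\alpha\,\gamma^2\,df},
\qquad W_\alpha=\frac{f^{2\alpha-6}}{P_1P_2}. \tag{1}
$$

Here $\gamma$ is the overlap reduction function, $P_{1,2}$ are the noise spectra and $f_{\rm ref}=25$ Hz. The integrals start at 20 Hz, and $W_\alpha$ is summed over data segments. If $\Omega=\Omega_\alpha(f/f_{\rm ref})^\alpha$, then $\mathcal M_\alpha[\Omega]=\Omega_\alpha$.

We call a population *faint and stellar* if it has three properties.

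1. Stars of age $\tau$ produce a mean luminosity $\epsilon(\tau,f)\ge0$ per logarithmic frequency and per unit mass formed. This function is the same in the Galaxy as elsewhere. Its dependence on $\tau$ is arbitrary.
2. The spectrum rises no faster than $f^\beta$, with $\beta\le1$. That is, $f^{-\beta}\epsilon(\tau,f)$ is non-increasing above 20 Hz. It need not be a power law.
3. Each emitter is faint enough that the Galactic signal is close to its mean. We quantify this below.

Property 2 allows flat spectra, inspiral spectra ($\beta=2/3$) and the zero-frequency limit of impulsive emission ($\beta=1$) [16]. It also allows any high-frequency cutoff of these.

We first compare the two energy densities. Let $a(t)$ be the scale factor, equal to 1 at the present time $t_0$. The isotropic background is [9]

$$
\Omega_{\rm iso}(f)=\frac1{\rho_c}\int_0^{t_0}dt\,a(t)\int_0^{t}dt'\,\psi(t')\,\epsilon\big(t-t',f/a(t)\big). \tag{2}
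$$

Property 2 gives $\epsilon(\tau,f/a)\le a^{-\beta}\epsilon(\tau,f)$. Changing variables from $t$ to $\tau=t-t'$, we find

$$
\Omega_{\rm iso}(f)\le\frac1{\rho_c}\int d\tau\,N_\beta(\tau)\,\epsilon(\tau,f),
\qquad
N_\beta(\tau)=\int_0^{t_0-\tau}\psi(t')\,a(t'+\tau)^{1-\beta}\,dt'. \tag{3}
$$

Since $a\le1$ and $\beta\le1$, we have $N_\beta\le\rho_f$ whatever the cosmic history.

Let $S(t)$ be the Galactic star formation rate and $d$ the distance from the Sun to an emitter. To avoid relying on very close emitters, we replace $d^{-2}$ by the smaller quantity $k=1/(d^2+\ell^2)$, with $\ell^2=0.5\ {\rm kpc^2}$. The Galactic energy density at the Earth is then at least

$$
\Omega_{\rm G}(f)=\frac1{4\pi c\rho_c}\int d\tau\,S(t_0-\tau)\,\langle k\rangle_\tau\,\epsilon(\tau,f), \tag{4}
$$

where $\langle k\rangle_\tau$ is the average over the positions of emitters of age $\tau$.

Equations (3) and (4) integrate the same non-negative function. Therefore, at every frequency,

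$$
\Omega_{\rm G}(f)\ge\kappa\,\Omega_{\rm iso}(f),
\qquad
\kappa=\inf_\tau\frac{S(t_0-\tau)\,\langle k\rangle_\tau}{4\pi c\,N_\beta(\tau)}. \tag{5}
$$

The unknown emission has dropped out. The constant is the best possible for Eq. (4), since a pure power law emitted near the minimizing age approaches equality.

To evaluate $\kappa$ we make two assumptions about the Galaxy.

- The emitters form an axisymmetric exponential disk with scale length 2–4 kpc and rms height at most 0.7 kpc. This gives $\langle k\rangle\ge0.021\ {\rm kpc^{-2}}$ (see the Supplement).
- The past star formation rate obeys $S(t_0-\tau)\ge S_0N_\beta(\tau)/\max N_\beta$. This holds whenever the past rate was at least the present one, and the requirement falls to zero at the earliest times. The mean past rate was several times $S_0$, since the Galaxy holds about $5\times10^{10}M_\odot$ of stars [14].

The Supplement shows that $\max N_\beta/\rho_f\le0.62$, $0.80$ and $1$ for $\beta=0$, $2/3$ and $1$. With $c=3.07\times10^{-7}\ {\rm Mpc\,yr^{-1}}$,

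$$
\kappa\ge\frac{S_0\,(0.021\ {\rm kpc^{-2}})}{4\pi c\,\rho_f}\,\frac{\rho_f}{\max N_\beta}=16.6\,\frac{\rho_f}{\max N_\beta}. \tag{6}
$$

The second step is needed because the Galactic signal is anisotropic, so the isotropic filter could miss it. Consider unpolarized radiation with spectrum $s(f)$ arriving from declination $\delta$. Averaged over the sidereal day, its contribution to $\langle\hat C_\alpha\rangle$ is Eq. (1) with $\Omega$ replaced by $s$, and with $\gamma^2$ in the numerator replaced by $\gamma\,\bar\Gamma(\delta,f)$. The directional overlap $\bar\Gamma$ is given in closed form in the Supplement.

We find there that, if $f^{-\beta}s$ is non-increasing and $\alpha+\beta\le4/3$, then at every declination

$$
\text{contribution to }\langle\hat C_\alpha\rangle\ \ge\ r\,\mathcal M_\alpha[s],\qquad r=0.45. \tag{7}
$$

The worst case is the celestial equator. Toward the Galactic center the response is close to 1, so Eq. (7) is conservative.

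We apply Eq. (7) to each direction and age, and then use Eq. (5). As in the published searches, any other signal $\Omega_{\rm other}$ is taken to be isotropic. The result is

$$
\boxed{\ \langle\hat C_\alpha\rangle\ \ge\ \mathcal M_\alpha[\Omega_{\rm other}]+(1+r\kappa)\,\mathcal M_\alpha[\Omega_{\rm iso}]\ } \tag{8}
$$

The standard interpretation of the measurement corresponds to $\kappa=0$.

*Data Quality.*— Equation (7) depends weakly on the noise. Below 40 Hz the spectra may be arbitrary. Above 40 Hz we assume that the weight $W_0$, smoothed over narrow lines and notches, falls at least as fast as it does for the template

$$
\sqrt{P_1P_2}\propto1+(60\ {\rm Hz}/f)^4. \tag{9}
$$

Precisely, $W_0$ divided by its template value must be non-increasing. The template amplitude noise drops by a factor of 2.5 from 40 Hz to its floor, and is meant to approximate the O4 curves [17]. We have not used the collaboration's segment weights.

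We also assume uniform coverage in sidereal time and neglect the much less sensitive Virgo baselines. There is margin for these approximations, because the derivation gives no credit for the band below 40 Hz. That band carries much of the sensitivity, and the response in it is at least 0.68.

Property 3 controls the shot noise of the Galactic population. Suppose that each emitter, averaged over the run, is unpolarized and satisfies property 2. Suppose also that its luminosity per logarithmic frequency, $L(f)$, obeys

$$
\mathcal M_\alpha[L]\le L_{\max}=10^{37}\ {\rm erg\,s^{-1}}. \tag{10}
$$

The Supplement shows that shot noise then raises the relevant tail probability by about 0.01 at most. For polarized or narrow-band emitters whose ensemble satisfies property 2, the error still vanishes as $L_{\max}^{1/2}$. The numerical threshold in Eq. (10) is not claimed for them.

*Results.*— An LVK limit $U_\alpha$ is a 95% credible bound on $\langle\hat C_\alpha\rangle$, marginalized over calibration. A calibration error rescales the Galactic and isotropic terms equally. Keeping the published prior on $\langle\hat C_\alpha\rangle$, Eq. (8) gives

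$$
\mathcal M_\alpha[\Omega_{\rm iso}]\le\frac{U_\alpha}{1+r\kappa} \tag{11}
$$

with at least 95% credibility. Table I lists the results.

**Table I.** Limits on the isotropic background of faint stellar sources. Both limit columns use the log-uniform prior and data of Ref. [2]. For power laws, the first two rows bound $\Omega_0$ and $\Omega_{2/3}$. In general each row bounds the band average in Eq. (1).

| Statistic $\alpha$ | Steepest slope $\beta$ | Lower bound on $\kappa$ | Gain $1+r\kappa$ | LVK limit [2] | This work |
|---|---|---|---|---|---|
| 0 | 0 | 26.8 | 13 | $2.8\times10^{-9}$ | $2.2\times10^{-10}$ |
| 2/3 | 2/3 | 20.8 | 10 | $2.0\times10^{-9}$ | $2.0\times10^{-10}$ |
| 0 | 1 | 16.6 | 8 | $2.8\times10^{-9}$ | $3.5\times10^{-10}$ |

The gains do not depend on the measured value of $\hat C_\alpha$. Reference [3] supersedes the numerical limits of Ref. [2], but it measures the same quantity. For this class of sources its limits are therefore lowered by the same factors of 13 and 10. The gains also apply to limits obtained with a uniform prior, which are roughly three times larger both before and after the reduction.

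The result scales simply with its astronomical inputs, since $\kappa\propto S_0\langle k\rangle/\rho_f$. If that combination were overestimated by a factor of two, the first two gains would still be 7 and 5.7.

Brighter emitters can be included at a cost. Taking $\ell=8$ kpc and a scale length of 2.6 kpc raises $L_{\max}$ to $3\times10^{38}\ {\rm erg\,s^{-1}}$ and leaves a gain of 4 for the flat spectrum.

*Astrophysical Implications.*— The background predicted for compact binary mergers is $6.3^{+5.0}_{-2.2}\times10^{-10}$ at 25 Hz [3]. The existing limits allow an isotropic signal from unknown sources to be several times larger than this. With the same prior, Table I places the faint stellar contribution below the 90% interval of the prediction.

Equation (8) also makes a statement that does not depend on a prior. At most one tenth of any future signal in $\hat C_{2/3}$ can be isotropic emission from faint stellar sources with $\beta\le2/3$. Such sources cannot imitate the merger background without producing a Galactic foreground at least twenty times brighter.

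We can also bound how much energy these sources radiate. For $\beta=0$, Eqs. (4) and (7) limit their total Galactic luminosity per logarithmic frequency to

$$
\mathcal M_0[L_{\rm MW}]\le\frac{4\pi c\rho_c\,U_0}{r\,\langle k\rangle}\le8.3\times10^{39}\ {\rm erg\,s^{-1}}. \tag{12}
$$

Let $\eta=c^{-2}\int\mathcal M_0[\epsilon]\,d\tau$ be the fraction of formed stellar mass radiated per logarithmic frequency. If $S\ge S_0$ at the ages that emit, then $\mathcal M_0[L_{\rm MW}]\ge\eta S_0c^2$, and

$$
\eta<9\times10^{-8}. \tag{13}
$$

For prompt emission with a flat spectrum, the isotropic flux alone gives only $\eta<U_0\rho_c/[c^2N_0(0)]=1.4\times10^{-6}$.

*Conclusions.*— For faint sources that follow star formation with any delay, the isotropic background near 25 Hz is limited an order of magnitude more tightly than the published searches state. Under the assumptions above, the gain is 13 for a flat spectrum and 10 for an inspiral spectrum. It carries over to future measurements with similar noise shapes.

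This is an improvement for a class of sources, and it falls short of a stronger limit on every background. It constrains the extragalactic component and does not lower the measured limit on the total signal at the Earth. Primordial signals, supernovae and stellar-mass mergers are outside the class. So are steeply rising spectra such as $\alpha=3$, sources confined to environments absent from our Galaxy, and populations kicked far from the disk. For those backgrounds the limits of Ref. [3] are not improved here.

---

## Supplement

This supplement evaluates the constants used above. All numbers come from the displayed formulas by elementary quadrature.

*Cosmic integral.*— For our cosmology, $a(t)=0.7635\,\sinh^{2/3}(t/11.52\ {\rm Gyr})$ and $t_0=13.76$ Gyr. Evaluating Eq. (3) in 1 Gyr bins gives the following values.

| $\tau$ (Gyr) | 0 | 2 | 4 | 6 | 8 | 10 |
|---|---|---|---|---|---|---|
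| $N_0/\rho_f$ | 0.47 | 0.56 | 0.60 | 0.60 | 0.52 | 0.30 |
| $N_{2/3}/\rho_f$ | 0.77 | 0.79 | 0.78 | 0.72 | 0.58 | 0.32 |

The maxima are 0.61 near 5 Gyr and 0.79 near 2 Gyr. We round them up to 0.62 and 0.80.

*Galactic integral.*— Let $R$ be the Galactocentric radius and $Z$ the height. The kernel $k$ is convex in $Z^2$, and $\langle Z^2\rangle+\ell^2\le1\ {\rm kpc^2}$ at each radius. We apply Jensen's inequality in $Z^2$ and average exactly over azimuth. With lengths in kpc and scale length $R_d$,

$$
\langle k\rangle\ge\int_0^\infty\frac{R\,e^{-R/R_d}}{R_d^2}\,\frac{dR}{\sqrt{[(R-R_0)^2+1]\,[(R+R_0)^2+1]}}. \tag{S1}
$$

The integral is 0.0217, 0.0235, 0.0240 and 0.0232 for $R_d=2$, 2.6, 3.1 and 4. We adopt 0.021.

The second moment is largest for $Z=0$. It is dominated by the solar neighborhood, which contributes $\pi\Sigma_0/\ell^2$, where $\Sigma_0=e^{-R_0/R_d}/(2\pi R_d^2)\le1.3\times10^{-3}$. The rest of the disk adds about $5\times10^{-4}$. Hence $\langle k^2\rangle\le0.01\ {\rm kpc^{-4}}$.

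For $\ell=8$ kpc and $R_d=2.6$ kpc, Jensen's inequality in $d^2$ gives

$$
\langle k\rangle\ge\frac1{R_0^2+6R_d^2+\langle Z^2\rangle+\ell^2}\ge0.0058\ {\rm kpc^{-2}}.
$$

The corresponding flat-spectrum gain is 4.3.

*Response of the statistic.*— Use Earth-fixed axes with the third along the spin axis and the first along the equatorial projection of the baseline. The baseline direction is $\hat b=(0.8887,0,0.4584)$ and the light travel time is 10.013 ms, so the phase across the baseline is $x=f/(15.895\ {\rm Hz})$. The detector tensors [11] become

$$
D_H=\begin{pmatrix}-0.0407&-0.3644&0.3356\\-0.3644&-0.0324&-0.0243\\0.3356&-0.0243&0.0731\end{pmatrix},\quad
D_L=\begin{pmatrix}0.0728&0.2850&-0.3066\\0.2850&0.2295&-0.0119\\-0.3066&-0.0119&-0.3023\end{pmatrix}.
$$

For an unpolarized wave from direction $\hat n$, the real part of the overlap is

$$
\Gamma=5\Big[{\rm tr}(D_HD_L)-2\,\hat n\cdot D_HD_L\hat n+\tfrac12(\hat n\cdot D_H\hat n)(\hat n\cdot D_L\hat n)\Big]\cos(x\,\hat n\cdot\hat b). \tag{S2}
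$$

Its sky average is the known function [18]

$$
\gamma=-0.1248\,j_0(x)-2.900\,\frac{j_1(x)}{x}+3.008\,\frac{j_2(x)}{x^2}.
$$

Write $\hat n=(\cos\delta\cos h,\cos\delta\sin h,\sin\delta)$ and $y=\sin^2\delta$. The phase factor in Eq. (S2) is even in $h$, so only the even part of the prefactor survives the sidereal average. That part is $-\sum_{m=0}^4c_m\cos mh$, with

$$
\begin{aligned}
c_0&=0.7665+0.5278\,y-0.2593\,y^2, & c_1&=\sin\delta\cos\delta\,(-1.1357+0.8599\,y),\\
c_2&=\cos^2\delta\,(-0.4991+0.5326\,y), & c_3&=0.0561\sin\delta\cos^3\delta,\\
c_4&=-0.1302\cos^4\delta. &&
\end{aligned}
$$

Set $g=-\gamma$ and $G=-\bar\Gamma$, so that both are positive at low frequency. With $u=0.8887\,x\cos\delta$ and $v=0.4584\,x\sin\delta$, the average over $h$ is

$$
G=\cos v\,\big[c_0J_0(u)-c_2J_2(u)+c_4J_4(u)\big]-\sin v\,\big[c_1J_1(u)-c_3J_3(u)\big]. \tag{S3}
$$

This function is even in $\delta$. The Cauchy–Schwarz inequality gives $|G|\le(c_0^2+\frac12\sum_{m\ge1}c_m^2)^{1/2}\le1.04$. Table II lists its values. As a check, the sky averages of the columns reproduce $g$.

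**Table II.** The response $G(\delta,f)$, with $f$ in Hz. The last digit is approximate. The integrals $A$ and $B$, in Hz, are defined below.

| $\delta$ | 20 | 30 | 40 | 50 | 60 | 70 | 80 | 90 | 100 | 110 | $A$ | $B$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 0° | .615 | .451 | .263 | .084 | −.060 | −.151 | −.182 | −.161 | −.105 | −.036 | 0.07 | 0.27 |
| 15° | .652 | .490 | .302 | .117 | −.037 | −.143 | −.193 | −.189 | −.146 | −.079 | 0.25 | 0.30 |
| 30° | .736 | .578 | .396 | .219 | .068 | −.041 | −.107 | −.136 | −.140 | −.131 | 0.78 | 0.15 |
| 45° | .812 | .651 | .475 | .316 | .199 | .134 | .117 | .130 | .149 | .152 | 1.29 | −0.37 |
| 60° | .852 | .676 | .478 | .294 | .153 | .076 | .066 | .112 | .193 | .283 | 1.20 | −0.31 |
| 75° | .865 | .673 | .439 | .187 | −.052 | −.256 | −.405 | −.489 | −.508 | −.470 | 0.68 | 0.8 |
| 90° | .868 | .671 | .419 | .133 | −.164 | −.449 | −.695 | −.884 | −1.001 | −1.035 | 0.41 | 1.5 |
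| $g$ | .738 | .572 | .382 | .200 | .051 | −.050 | −.097 | −.097 | −.067 | −.025 | | |

Equation (7) is equivalent to

$$
\int W_0\,f^{\alpha}\,s(f)\,g\,(G-rg)\,df\ge0. \tag{S4}
$$

Below 40 Hz we have $G\ge0.68\,g>0$, so the integrand is non-negative for any noise spectrum.

Above 40 Hz, let $w(f)\propto f^{10/3}/[f^4+(60\ {\rm Hz})^4]^2$, normalized to $w(40\ {\rm Hz})=1$. This is $f^{4/3}$ times the template weight of Eq. (9). Define

$$
I(\delta,F)=\int_{40\,{\rm Hz}}^{F}w\,g\,(G-rg)\,df.
$$

The factor $m=W_0f^\alpha s/w$ is a product of three non-negative, non-increasing functions. They are the ratio of $W_0$ to its template, $f^{\alpha+\beta-4/3}$, and $f^{-\beta}s$. Hence $m$ is a non-negative superposition of step functions that equal 1 below a cutoff $F$. It therefore suffices to show that $I(\delta,F)\ge0$ for every $F$.

We split the range at the zeros of $g$, near 64 and 116 Hz. Let $A$ and $B$ be the contributions to $I$ from the first two intervals.

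- **From 40 to 64 Hz.** The integrand starts positive and changes sign at most once. Thus $I\ge\min(0,A)$, and $A>0$ in every row. The smallest value is at $\delta=0$. There $\int wg^2\,df=1.26$, $\int wg\,df=5.32$ and $G-g\simeq-0.117$, so $A\simeq0.55\times1.26-0.117\times5.32=0.07$.
- **From 64 to 116 Hz.** For $\delta\le15^\circ$ and $\delta\ge75^\circ$, the negative part of the integrand contributes less than 0.01. In between, it contributes at most about 0.5, near $50^\circ$, where $A>1$. Thus $I$ stays positive.
- **Above 116 Hz.** Here $\int w|g|\,df=0.18$ and $|G-rg|\le1.06$, so $I$ can fall by at most 0.2. In every row $A+B\ge0.34$.

This verifies Eq. (7) on the grid of Table II. Between the grid points Eq. (S3) varies smoothly, and the margin grows away from $\delta=0$.

*Discreteness of the Galactic population.*— Take the emitters to be a Poisson process, and let $\sigma$ be the Gaussian error of $\hat C_\alpha$. By Eq. (7), emitter $i$ contributes at least

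$$
q_i=\frac{r\,\mathcal M_\alpha[L_i]\,k_i}{4\pi c\rho_c}\ge0.
$$

The sum $X=\sum_iq_i$ has mean $\bar X\ge r\kappa\,\mathcal M_\alpha[\Omega_{\rm iso}]$. By Campbell's theorem its variance is at most $b\bar X$, where

$$
b=\frac{rL_{\max}}{4\pi c\rho_c}\,\frac{\langle k^2\rangle}{\langle k\rangle}\le8\times10^{-11}
$$

for the value in Eq. (10). The same bound holds for $\ell=8$ kpc and $L_{\max}=3\times10^{38}\ {\rm erg\,s^{-1}}$, because then $k\le1/64\ {\rm kpc^{-2}}$.

Suppose that $(1+r\kappa)\mathcal M_\alpha[\Omega_{\rm iso}]\ge U$. Randomly removing emitters can only lower the statistic. We may therefore thin the population until $\mathcal M_\alpha[\Omega_{\rm iso}]+\bar X=U$.

Let $\Phi$ be the standard normal distribution function, which satisfies $|\Phi''|\le0.242$. Expanding about $\bar X$, the linear term averages to zero. For any observed value $C$,

$$
{\rm Prob}(\hat C_\alpha\le C)\le\Big\langle\Phi\Big(\frac{C-U-(X-\bar X)}{\sigma}\Big)\Big\rangle\le\Phi\Big(\frac{C-U}{\sigma}\Big)+0.121\,\frac{bU}{\sigma^2}. \tag{S5}
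$$

For $\sigma\gtrsim3\times10^{-9}$ and $U\lesssim3\sigma$, the last term is at most about 0.01. For more sensitive data, $L_{\max}$ must be reduced in proportion to $\sigma$.

Polarized or narrow-band emitters can contribute with either sign. For random orientations the ensemble mean is unchanged. Bound each contribution in magnitude by $K_i/d_i^2$, with $K_i\le K_{\max}\propto L_{\max}$. Let $K_{\rm tot}$ be the expected sum of the $K_i$, and let $n$ bound the probability density of the positions.

Emitters within a distance $d_1$ contribute at most $4\pi nd_1K_{\rm tot}$ in mean absolute value. Those beyond it contribute a variance of at most $4\pi nK_{\max}K_{\rm tot}/d_1$. We treat the near part with $|\Phi'|\le0.4$ and the far part as in Eq. (S5). Choosing $d_1=(K_{\max}/\sigma)^{1/2}$ makes the total error of order $L_{\max}^{1/2}$ at fixed total luminosity.
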